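# False vacuum black holes: a no-go theorem without spatial symmetry and its failure in non-abelian gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when general relativity, minimally coupled to scalar and vector fields with ordinary kinetic terms, admits an asymptotically flat black hole with a smooth core. For neutral scalars with a non-negative potential and abelian vector fields we show that it does not, assuming no symmetry beyond stationarity. For every non-abelian compact gauge group we prove the opposite. With an adjoint Higgs field, a singlet and a suitable smooth non-negative potential, there is a static black hole with two simple horizons and a regular centre. It obeys the dominant energy condition everywhere. If the potential may change sign, four canonical scalars give a regular black hole without gauge fields.

## 1 Introduction

Gal'tsov and Lemos [1] examined a proposal [2] to fill a Schwarzschild black hole with false vacuum. They proved that a single scalar field with a non-negative two-well potential has no smooth, static, spherically symmetric solution of this kind. They left open which changes in the assumptions might allow one.

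Later work strengthened the negative answer. Bronnikov [3] excluded static spherical regular black holes for every potential and every asymptotic behaviour. Bronnikov and Shikin [4] extended this to sigma models and higher dimensions. Both papers require the scalars themselves to be spherically symmetric. For a hedgehog triplet with a non-negative potential, a solution with a regular centre has at most one horizon [5]. Smooth inner horizons have also been excluded for spherical black holes with charged scalar hair [6] and for rotating ones with complex scalar hair and a positive potential [7].

The known regular black holes with a field-theoretic source rely on modified Lagrangians. These include non-linear electrodynamics [8], phantom scalars [9], curvature couplings [10, 11], generalized Yang–Mills actions [12] and constrained scalars with non-canonical kinetic terms [13]. Ordinary Einstein–Yang–Mills–Higgs theory has regular monopoles, singular black holes with hair, and critical solutions with an infinite throat [14, 15, 16]. We know of no earlier solution of that theory in which a regular centre lies behind an event horizon and an inner horizon.

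Here we determine how far the no-go theorem extends. We show the following.

i) For $V\ge0$, neutral scalars and abelian vector fields, it holds for all stationary solutions, rotating or not, with any horizon structure (Sec. 6).

ii) For $V\ge 0$ it fails for every non-abelian gauge group (Secs. 3 and 4).

iii) For potentials of indefinite sign it fails even without vector fields (Sec. 5). Thus the symmetry of the scalars cannot be dropped from the theorems of [3, 4].

Most of the paper is devoted to ii). We reconstruct the potential from the solution, as in [17, 4]. The difficulty is to keep it non-negative.

## 2 The model

We use $G=1$ and the signature $(-+++)$. For a compact connected gauge group, consider

$$S=\frac1{4\pi}\int\Big(\frac R4-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac12|D\Phi|^2-\frac12(\partial\chi)^2-V\Big)\sqrt{-g}\,d^4x. \tag{1}$$

Here $\Phi$ is in the adjoint representation, $\chi$ is a real singlet, and $V$ is a smooth function of $|\Phi|^2$ and $\chi$. If $V\geq0$, the dominant energy condition holds.

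**Theorem 1.** *If the gauge group is non-abelian, there is a smooth potential*
$$V=\lambda|\Phi|^4+c_1(\chi)|\Phi|^2+c_0(\chi)\ \ge 0,$$
*vanishing at only one value of $(|\Phi|,\chi)$, for which (1) has a smooth, static, spherically symmetric solution on $\mathbb R\times\mathbb R^3$ with these properties. It is asymptotically Schwarzschild and tends to the true vacuum at infinity. It has $\Phi=0$ and $V>0$ at its regular centre. It has exactly two horizons, both simple.*

Fields with values in an $su(2)$ subalgebra form a consistent truncation, so it is enough to treat $SU(2)$. We scale the gauge coupling to unity. In ingoing coordinates, the metric and the 't Hooft–Polyakov ansatz are

$$ds^2=-A\,dt^2+2\,dt\,d\rho+r^2d\Omega^2,\qquad \Phi^a=f\hat x^a,\qquad \mathcal A^a=(1-w)\,\epsilon^{abc}\,d\hat x^b\,\hat x^c. \tag{2}$$

The functions $A,r,f,w,\chi$ depend on $\rho$, and the horizons are the zeros of $A$. With $y=1-w^2$, the Einstein and Yang–Mills equations are

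$$r''=-\frac{2w'^2}{r}-r(f'^2+\chi'^2),\tag{3}$$
$$(r^2A')'=4Aw'^2+\frac{2y^2}{r^2}-4r^2V,\tag{4}$$
$$(Arr')'=1-\frac{y^2}{r^2}-2w^2f^2-2r^2V,\tag{5}$$
$$(Aw')'=w\Big(f^2-\frac y{r^2}\Big).\tag{6}$$

The scalar equations are

$$V_f=U\equiv\frac{(r^2Af')'-2w^2f}{r^2},\qquad V_\chi=\frac{(r^2A\chi')'}{r^2}.\tag{7}$$

First regard $V$ as an unknown function of $\rho$. Differentiating (5) and using (3), (4) and (6) gives the Bianchi identity
$$V'=Uf'+\chi'\,(r^2A\chi')'/r^2 .$$
Suppose that $f>0$ and $\chi'>0$ away from the centre. Then $V$, $f^2$ and $U/2f$ can be written as functions $\bar V(\chi)$, $\mu(\chi)$ and $Q(\chi)$. For any constant $\lambda$, the potential

$$V(\Phi,\chi)=\bar V(\chi)+Q(\chi)\big(|\Phi|^2-\mu(\chi)\big)+\lambda\big(|\Phi|^2-\mu(\chi)\big)^2\tag{8}$$

satisfies the first equation in (7) along the solution. The Bianchi identity then gives the second. So we need only solve (3)–(6) and control the functions in (8).

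The construction rests on the variable $z=y-r^2/2$. Subtract twice (5) from (4), and eliminate $f$ by (6). The result is

$$(r^2A'+2Az')'=\frac{4z}{r^2}.\tag{9}$$

Hence we may prescribe $r$ and $z$, with $w>0$, solve the linear equation (9) for $A$, and define

$$f^2=\frac y{r^2}+\frac{(Aw')'}{w},\qquad \chi'^2=-\frac{r''}r-\frac{2w'^2}{r^2}-f'^2,\qquad V=\frac{y^2}{2r^4}+\frac{Aw'^2}{r^2}-\frac{(r^2A')'}{4r^2}.\tag{10}$$

This solves (3)–(6) whenever the first two expressions are positive. Nothing in (9) or (10) is singular at a zero of $A$, so regularity at the horizons is automatic.

For a thin tube, with $r$ small and nearly constant and $|z|\ll r^2$, (10) gives $V\approx\frac18-\frac14A''$. This leaves room for $A$ to change sign twice while $V>0$. We must join such a tube to flat infinity on one side and to a centre on the other.

## 3 Exterior solution

We use three small positive parameters, chosen in the order $\nu$, $\tau_0$, $\delta$. The symbol $o(1)$ refers to $\delta\to0$ with $\nu$ and $\tau_0$ fixed.

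Write $A=a^2$, and let a dot denote the derivative with respect to proper distance $l$, where $d\rho=a\,dl$. Put
$$n=\dot r,\qquad h=\dot a/a,\qquad \beta=y/r^2,\qquad s=-\dot w/w .$$
We take $f$ equal to a constant $v$, and impose
$$V=e^{-r}J,\qquad \dot\chi^2=2(J+V),$$
where $J>0$ is a new unknown. The equations become

$$\begin{aligned}
\dot n&=hn-2\dot w^2/r-r\dot\chi^2, &\qquad \dot h&=-h^2-2hn/r+2\dot w^2/r^2+\beta^2-2V,\\
\dot s&=s^2-hs+\beta-v^2, &\qquad \dot J&=-(h+2n/r)\dot\chi^2,
\end{aligned}\tag{11}$$

together with the constraint

$$n^2+2hrn=1-2v^2w^2-y\beta+2\dot w^2+2r^2J.\tag{12}$$

The difference of the two sides of (12) is a first integral of (11). For $J=0$ this is the monopole system with infinite Higgs mass, for which existence theorems were proved in [15]. We need $J>0$ and particular inner data, so we give a separate shooting argument of Ważewski type.

Let $K_0=(1-\nu)/4$. At $l=\rho=0$ take $a=1$ and

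$$r=\delta,\quad n=\nu\delta,\quad h=\tfrac14,\quad J=\tfrac\nu8,\quad z=\tfrac12K_0\delta^4,\quad \dot z=\tau\delta^3,\qquad |\tau|\le\tau_0 .\tag{13}$$

The constraint fixes $v$ as a continuous function of $\tau$:
$$v^2=\tfrac12+\gamma,\qquad \gamma=\tfrac18(1-\nu-4\nu^2)\,\delta^2+O(\delta^4).$$
Therefore

$$0<2\gamma<v^2y(0),\qquad v^2<\tfrac34.\tag{14}$$

The data lie in the region $\mathcal D=\{0<s<v,\ n>0\}$. We shall show that for some $\tau$ the solution never leaves $\mathcal D$, and that this solution is asymptotically flat.

**Bounds in $\mathcal D$.** Both $r$ and $y$ increase in $\mathcal D$. We claim that

$$0<h<\beta,\qquad r^4J\le\nu\delta^4/8.\tag{15}$$

At a point where $h=\beta$, (11) gives
$$(y-r^2h)^{\displaystyle\cdot}=2w^2s(1-s)+2r^2V>0 ,$$
so $h<\beta$ persists. While $h\ge0$, the last equation in (11) shows that $r^4J$ does not increase. At a first zero of $h$ we would then have $r^4\dot h\ge y^2-2r^4V>0$, because $y\geq\delta^2/2$. This is impossible, and (15) follows.

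By (12), $n$ is bounded too. So a solution exists as long as it stays in $\mathcal D$.

**Exits from $\mathcal D$.** If $n=0$, then (12) and (14) give

$$\beta>2v^2-2\gamma/y>v^2.\tag{16}$$

At a first exit there are two possibilities.

i) $s=0$. Then $\dot s=\beta-v^2\le0$, so $n>0$ by (16). If $\dot s$ vanished, we would have $\ddot s=-2\beta n/r<0$, and $s$ would have been negative just before. Hence $\dot s<0$.

ii) $s>0$, and either $s=v$ or $n=0$. In the first case $\dot s=\beta-hv>0$. In the second $\dot n<0$.

All these crossings are transversal. The values of $\tau$ that lead to i) and to ii) therefore form disjoint open sets.

**The endpoints $\tau=\pm\tau_0$.** Equations (4) and (9) give

$$\ddot z+h\dot z=\frac{2z}{r^2}-r^2\Big(\beta^2+\frac{2\dot w^2}{r^2}-2V\Big).\tag{17}$$

Put $x=l/\delta$ and $z=\delta^4(K_0/2+\zeta)$, so that $\zeta(0)=0$ and $\zeta_x(0)=\tau$. Follow the solution in the range
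$$x\le3\ln(1/\delta),\qquad |\zeta|+|\zeta_x|\le10\,\delta^{-2}.$$
There $z=O(\delta^2)$ and $\dot z=O(\delta)$. As long as $r/\delta\in[\frac12,2]$, $|n|\le\delta$, $|h|\le1$ and $J\le1$, both $\beta$ and $\dot w/r$ are bounded. Then (11) gives $\dot n=O(\delta)$ and $\dot h,\dot J=O(1)$. Since $l=o(1)$, these bounds persist, and $r/\delta$, $n/\delta$, $h$, $J$ change only by $o(1)$.

Moreover, $\beta-\frac12=O(\delta^2(1+|\zeta|))$ and $\dot w/r=O(\delta+\delta^2|\zeta_x|)$. Thus (17) becomes

$$\zeta_{xx}=2\zeta+o(1)\,(1+|\zeta|+|\zeta_x|).\tag{18}$$

In particular, uniformly for $|\tau|\le\tau_0$ and $0\le x\le2$,

$$\zeta=\frac{\tau}{\sqrt2}\sinh\sqrt2x+o(1)\ \text{ in }C^2,\qquad \zeta_{xxx}=O(1).\tag{19}$$

The last bound follows by differentiating (17).

Now take $\tau=\tau_0$, and set $p=\zeta_x+\sqrt2\zeta$ and $q=\zeta_x-\sqrt2\zeta$. Up to the error term in (18), $p_x=\sqrt2p$ and $q_x=-\sqrt2q$. The cone $|q|\le p$, $p\ge\tau_0$ is therefore preserved. Within it, $p_x\ge p$ and $|q|\le\tau_0+o(1)p$. So $p$ reaches $5\delta^{-2}$ inside the stated range. For $\tau=-\tau_0$ the same holds with the signs reversed. At that moment, for $\tau=\pm\tau_0$,
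$$z=\pm\Big(\frac5{2\sqrt2}+o(1)\Big)\delta^2,\qquad \dot z=\pm\Big(\frac52+o(1)\Big)\delta .$$
Up to then, $n>0$ and $s=O(\delta)$.

For $\tau=-\tau_0$ we find $2w^2s=rn+\dot z<0$. This solution has made an exit of type i).

For $\tau=\tau_0$ we have $\dot z\ge0$ throughout, so the solution is still in $\mathcal D$. The function $\Theta=y-r^2$, initially negative, has become positive. By (5) and (6),
$$\ddot\Theta+h\dot\Theta=\frac{2\Theta}{r^2}+2w^2(v^2-s^2)+4r^2V .$$
Thus $\Theta$ has no positive local maximum in $\mathcal D$, and $\beta>1$ from then on. An exit of type i) requires $\beta\le v^2$ and is impossible.

The interval $[-\tau_0,\tau_0]$ is connected. Hence some $\tau$ gives a solution that stays in $\mathcal D$ for all $l\ge0$. We fix this value.

**Behaviour at infinity.** Suppose that $r$ were bounded. Then the orbit $(r,n,h,w,s,J)$ would be bounded. On its limit set the monotone functions $r$ and $w$ are constant. There $n=0$, and the first equation in (11) gives $\dot w=J=0$.

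If the limit of $w$ is positive, then $s=0$ and $\beta=v^2$ on the limit set. Now (12) gives $v^2y=2\gamma$, contrary to (14).

If the limit of $w$ is zero, then (12) gives $r=\beta=1$. Hence $h\le1$ and
$$\dot s\ge s^2-s+1-v^2\ge\tfrac34-v^2>0 ,$$
which is impossible for bounded $s$.

Therefore $r\to\infty$. By (15), $h<r^{-2}$, so $\dot s-s^2+v^2\to0$. Since $s$ stays in $(0,v)$, it must tend to $v$. In particular $w=O(e^{-l/2})$. Then (12) gives $n\to1$.

The mass function $m=r(1-n^2)/2$ satisfies
$$\dot m=n\Big[\dot w^2+\tfrac12y\beta+v^2w^2+r^2\big(\tfrac12\dot\chi^2+V\big)\Big]=O(r^{-2}).$$
So $m=M+O(1/r)$ with $M>0$, and (12) gives $h=M/r^2+O(r^{-3})$. After a constant rescaling of time,
$$A=1-2M/r+O(r^{-2}).$$
The corresponding decay of the derivatives follows from (11).

Finally, $(\ln r^4J)^{\displaystyle\cdot}=-2(1+e^{-r})h-4e^{-r}n/r$ is integrable. Hence $r^4J$ and $r^2\dot\chi$ have positive limits, and $\chi$ increases to a finite value $\chi_\infty$.

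## 4 Smooth matching to a regular centre

We keep the solution just found, now labelled "ext", for $\rho\ge\delta$. We continue it inwards by (9) and (10). Let $\theta$ be a fixed smooth step function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

**The two horizons.** Choose, independently of the small parameters, a smooth function $\bar A$ on an interval $[-L,1]$ such that:

- $\bar A(0)=1$, $\bar A'(0)=\bar A''(0)=\frac12$, and $\bar A''\le\frac12$ everywhere;
- $\bar A$ is a positive constant on $[-L,1-L]$;
- $\bar A$ has exactly two zeros, both simple and negative.

Such a function is drawn from right to left. Let $\bar A''$ drop quickly to zero, and continue linearly until $\bar A<0$. Reverse the slope with $0\le\bar A''\le\frac12$, and continue linearly until $\bar A>0$. Then level off with $\bar A''\le0$.

Let $\psi\ge0$ be a non-zero bump function supported in a part of $(1-L,0)$ where $\bar A''\le0$. Define
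$$\hat r=1+\nu\rho-\tfrac14\nu\rho^2,\qquad K=\tfrac12(1-\nu)\bar A''+\kappa\psi ,$$
with a constant $\kappa$ still to be chosen. On $[1-L,\delta]$, with $\theta=\theta(\rho/\delta)$, put

$$r=\theta\,r_{\rm ext}+(1-\theta)\,\delta\hat r,\qquad z=\theta\,z_{\rm ext}+(1-\theta)\,\tfrac12\delta^4K\hat r^4.\tag{20}$$

At $\rho=0$, the functions $r_{\rm ext}$ and $\delta\hat r$ have the same value and first derivative. On $[0,\delta]$, (3) gives $r_{\rm ext}''=-\delta(\nu/2+o(1))$. Together with (19), this yields on all of $[1-L,\delta]$

$$\begin{gathered}r=\delta(\hat r+o(1)),\qquad r'=O(\delta),\qquad r''=-\delta\big(\tfrac\nu2+o(1)\big),\qquad r'''=O(1),\\ z^{(j)}=O(\delta^{4-j})\quad(0\le j\le3).\end{gathered}\tag{21}$$

Solve (9) inwards from the exterior data at $\rho=\delta$. The quantity $P=r^2A'+2Az'$ equals $\delta^2(\frac12+o(1))$ there, and $P'=4z/r^2$. Since $\int_{1-L}^0\bar A''\,d\rho=\frac12$, there is a unique $\kappa$ for which $P(1-L)=0$. It satisfies $\kappa=O(\nu)+o(1)$.

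Now $A'=(P-2Az')/r^2$ and $z'/r^2=O(\delta)$. Consequently
$$A=\bar A+O(\nu)+o(1)\quad\text{in }C^1,\qquad A''=O(1).$$
We fix $\nu$ so small that, for small $\delta$, the function $A$ has exactly two zeros, both simple, with $A(1-L)>0$, and that $\hat r>0$ and $K\le K_0$.

It remains to check the signs in (10). By (21), $w'$ and $w''$ are $O(\delta^2)$, while $w'''=O(\delta)$. Hence
$$f^2=\tfrac12+O(\delta^2),\qquad f'=O(\delta),\qquad \chi'^2=\frac{\nu}{2\hat r}+o(1)>0 .$$
Using (9) in the formula for $V$ gives
$$V=\frac18-\frac z{r^4}+\frac{(Az')'}{2r^2}+o(1).$$
For $\rho\le0$ this is $\frac18-\frac12K+o(1)\ge\frac\nu8+o(1)$. For $0\le\rho\le\delta$, (19) and (20) give $V=\frac\nu8+O(\tau_0)+o(1)$, with a constant in $O(\tau_0)$ that depends only on $\theta$. We fix $\tau_0$ small compared with $\nu$. Then $V>0$ on the whole interval.

**The centre.** On $[-L,1-L]$ we take $z=0$. Since $P=0$, the function $A$ is a positive constant $A_c$ there, whatever $r$ we choose. Let $l=(\rho+L)/\sqrt{A_c}$ now denote proper distance from $\rho=-L$. With $w^2=1-r^2/2$, (10) becomes

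$$f^2=\frac{w^2-\dot r^2-r\ddot r}{2w^2}-\frac{r^2\dot r^2}{4w^4},\qquad \dot\chi^2=-\frac{\ddot r}r-\dot f^2-\frac{\dot r^2}{2w^2},\qquad V=\frac18+\frac{\dot r^2}{4w^2}.\tag{22}$$

In particular $V>0$. We close the tube with a cigar. For $b=\delta\hat r(-L)$ and $x=l/b$, put

$$r=b+\theta(x-1)\,(\delta\hat r-b)-b\,(1-\tanh x)\,\theta\big(2(1-L-\rho)\big).\tag{23}$$

This equals $b\tanh x$ for $x\le1$ and joins smoothly to $\delta\hat r$ at $\rho=1-L$. We check the remaining two signs in three regions.

i) For $\rho\ge\frac12-L$, the difference $r-\delta\hat r$ and its derivatives are exponentially small in $1/\delta$. The preceding estimates apply.

ii) Suppose $\rho\le\frac12-L$ and $x\ge X\ge2$. Put $\epsilon=\cosh^{-2}x$. Then
$$\dot r=O(\delta+\epsilon),\qquad \ddot r=O(\delta+\epsilon/\delta),\qquad \dddot r=O(\epsilon/\delta^2),\qquad -\ddot r/r\ge c\,(1+\epsilon/\delta^2),$$
with constants independent of $X$ and $\delta$, and $c>0$. For large $X$ and small $\delta$, (22) gives $f^2=\frac12+O(\delta^2+\epsilon)>0$ and $\dot f=O(\delta^2+\epsilon/\delta)$. Thus
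$$\dot\chi^2\ge c\,(1+\epsilon/\delta^2)-C(\delta^2+\epsilon^2/\delta^2)>0$$
once $X$ is fixed large enough.

iii) For $0\le x\le X$, the ratio $r/b$ converges smoothly to $T=\tanh x$ as $\delta\to0$. From (22),
$$f^2\to\tfrac12T^2(4-3T^2),\qquad b^2\dot\chi^2\to\frac{2\,T^2(1-T^2)(13-21T^2+9T^4)}{4-3T^2}.$$
Both limits are positive for $x>0$, since $13-21\xi+9\xi^2\ge1$ for $\xi\in[0,1]$.

At the centre, expanding (22) gives
$$f^2=\big(2b^{-2}-\tfrac12\big)l^2+O(l^4),\qquad \dot\chi^2(0)=2b^{-2}-\big(2b^{-2}-\tfrac12\big)-\tfrac12=0$$
for every small $b$. For $x\le1$, both $f^2$ and $b^2\dot\chi^2$ are smooth even functions of $x$ that depend smoothly on $b^2$. Their quotients by $x^2$ therefore converge as well, and are positive at $x=0$. So both functions are positive on $(0,X]$ for small $\delta$.

We now fix $\delta$. Near the centre, $r$ and $f$ are smooth and odd in $l$, with $\dot r(0)=1$. The functions $w$ and $\chi$ are smooth and even, with $w(0)=1$ and $\ddot\chi(0)>0$. With the time coordinate $t-\rho/A_c$ there, the metric and all the fields are smooth at the centre.

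**The potential.** The field $\chi$ increases from its central value $\chi_c$ to $\chi_\infty$. Near the centre, $V$, $f^2$ and $U/2f$ are smooth even functions of $l$. They are thus smooth functions of $l^2$, and hence of $\chi$. So $\bar V>0$, $\mu$ and $Q$ are smooth on $[\chi_c,\chi_\infty)$.

Near $\chi_\infty$ we have
$$\mu=v^2,\qquad \bar V=e^{-r}J,\qquad Q=-w^2/r^2 .$$
By (11) and $\dot\chi\sim r^{-2}$, each $\chi$-derivative costs only a power of $r$. Therefore $\bar V$ and $Q$ vanish to infinite order at $\chi_\infty$. Also $Q^2/\bar V=w^4e^{r}/(r^4J)\to0$.

For $\chi>\chi_\infty$, set $\mu=v^2$ and $Q=0$, and take a positive $\bar V$ that vanishes to infinite order at $\chi_\infty$. For $\chi<\chi_c$, take any smooth extensions with $\bar V>0$ and $Q$ of bounded support. Choose $\lambda>\sup Q^2/4\bar V$. Then the potential (8) is smooth and non-negative, and it vanishes only at $|\Phi|=v$, $\chi=\chi_\infty$. This completes the proof of Theorem 1.

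## 5 Partly negative potentials

**Theorem 2.** *There is a smooth potential, bounded below, for which four canonical scalars $(\Phi^a,\chi)$ without gauge fields support a static, asymptotically Schwarzschild black hole with a spherically symmetric metric and a regular centre.*

Set $w=1$ in (2)–(5) and (7), and omit (6). The argument leading to (8) is unchanged. Equations (4) and (5) combine into
$$\big(r^4(A/r^2)'\big)'=4f^2-2 .$$
Use $r$ as the coordinate, with $d\rho=\sigma\,dr$. For any $f(r)$ and $\chi(r)$, this equation and (3) are solved by

$$\sigma=\exp\Big(-\int_r^\infty r(f_r^2+\chi_r^2)\,dr\Big),\qquad I=\int_0^r\sigma(4f^2-2)\,dr,\qquad A=-r^2\int_r^\infty\frac{\sigma I}{r^4}\,dr .\tag{24}$$

Equation (4) then defines $V$.

Take $\chi=-(1+r^2)^{-1/2}$. Take $f$ smooth and positive for $r>0$. On $[0,1]$ it is a fixed function, equal to $r$ near the origin. It equals $1$ on $[1,r_2]$. For $r\ge r_2$ it equals $g(r/r_2)$, where $g$ is fixed and $g(x)=x^{-2}$ for $x\ge2$.

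The integral in $\sigma$ is scale invariant, so $\sigma_0\le\sigma\le1$ with $\sigma_0>0$ independent of $r_2$. Hence $I\ge1$ on $[r_1,r_2]$, where $r_1=1+3/(2\sigma_0)$. Also $I\ge-2r$ everywhere. It follows that
$$\frac{A(r_1)}{r_1^2}\le-\frac{\sigma_0}{3}\big(r_1^{-3}-r_2^{-3}\big)+r_2^{-2},$$
which is negative for large $r_2$. Thus there are trapped spheres.

At the origin, $\sigma I=-2\sigma(0)^2r+O(r^5)$ is odd, and its cubic term cancels. So $A$ is smooth and even, with $A(0)=\sigma(0)^2$, and the centre is regular.

At infinity, $\sigma$ is an even analytic function of $1/r$, and $I=-2r+6M+O(1/r)$ for some constant $M$. Therefore $A=1-2M/r+O(r^{-2})$ is analytic in $1/r$. The functions $\bar V=O(r^{-4})$, $\mu=O(r^{-4})$ and $Q=O(r^{-2})$ are analytic in $1/r$, and hence in $\chi$ at $\chi=0$. They are smooth at the centre as in Sec. 4. Extend them to functions of compact support and take $\lambda>0$ in (8). This completes the proof.

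## 6 No-go theorem

We now allow any number of neutral scalars, with any Riemannian target metric $\mathcal G$, and any number of abelian vector fields. The Lagrangian is

$$\frac R4-\frac12\mathcal G_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j-\frac14Z_{ab}(\phi)F^a_{\mu\nu}F^{b\mu\nu}-V(\phi),\tag{25}$$

where $Z$ is positive definite. By a *stationary regular black hole* we mean a smooth solution on $\mathbb R\times\Sigma$ with the following properties.

i) The vector field $\xi=\partial_t$ along $\mathbb R$ preserves the metric, the scalars and the field strengths.

ii) The oriented three-manifold $\Sigma$ has no boundary and is the union of a compact set and one end. If vector fields are present, $H^1(\Sigma;\mathbb R)=0$.

iii) In the end, the metric is Schwarzschild with mass parameter $M$ up to $O(r^{-1-\varepsilon})$, with corresponding decay of the derivatives. Moreover $F^a=O(r^{-2})$ and $Z$ is bounded there.

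iv) There is a complete spacelike hypersurface that agrees with $t=0$ far away and has a non-empty, compact, weakly outer trapped inner boundary.

Neither $\Sigma$ nor $\xi$ is required to have any causal character in the interior. Nothing is assumed about the number, shape, rotation or degeneracy of the horizons. The configurations considered in [1] are included. The solutions of Secs. 4 and 5 also satisfy i)–iv), with the outer horizon supplying the boundary in iv).

**Theorem 3.** *Every stationary regular black hole of the theory (25) satisfies*

$$M=-\frac1{2\pi}\int_\Sigma V\,\iota_\xi\epsilon ,\tag{26}$$

*where $\epsilon$ is the spacetime volume form and $\Sigma$ is oriented by $\iota_\xi\epsilon$. If $V\ge0$, no such black hole exists.*

The proof uses the Komar integral. This was applied to static spherical solutions in [3], and to strictly stationary solitons in [18, 19]; see also [20]. We need only observe that the argument passes through horizons and ergoregions.

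Put $j^\mu=R^\mu{}_\nu\xi^\nu$. The Komar formula is Stokes' theorem for $*d\xi$, and so it holds whether or not $\Sigma$ is spacelike:
$$4\pi M=-\int_\Sigma\iota_j\epsilon .$$
Define $G_a=Z_{ab}*F^b$, $E^a=\iota_\xi F^a$ and $B_a=\iota_\xi G_a$. The Einstein equations and $\xi(\phi^i)=0$ give
$$\iota_j\epsilon=2V\,\iota_\xi\epsilon+E^a\wedge G_a-F^a\wedge B_a .$$

The forms $F^a$ and $G_a$ are closed and invariant, so $E^a$ and $B_a$ are closed. By ii), $E^a=d\psi^a$ and $B_a=d\tilde\psi_a$. By iii), these potentials can be taken to be $O(1/r)$. The last two terms above therefore equal
$$d(\psi^aG_a-\tilde\psi_aF^a),$$
and their boundary integral at infinity vanishes. This proves (26).

If $V\ge0$, then (26) gives $M\le0$, and the dominant energy condition holds. We now use the positive mass theorem with boundary [21, 22]. It states that complete, asymptotically flat, three-dimensional initial data have strictly positive ADM energy if they obey the dominant energy condition and have a non-empty, compact, weakly outer trapped boundary. Applied to the hypersurface in iv), it gives $M>0$. This contradiction completes the proof.

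## 7 Conclusion

The no-go theorem of [1] needs neither spherical symmetry nor staticity, and it survives the addition of further neutral scalars and abelian vector fields. It does need a non-negative potential, and it does need the vector fields to be abelian.

For an abelian group, the fields in (1) are neutral. Theorems 1 and 3 therefore give an exact alternative: *the theory (1) has a stationary regular black hole on $\mathbb R\times\mathbb R^3$ for some smooth $V\ge0$ if and only if its gauge group is non-abelian.*

The solutions of Theorem 1 have a specially constructed potential, and the singlet is massless in the true vacuum. The Higgs expectation value is Planckian: $v^2\approx\frac12$ corresponds to $8\pi G\eta^2\approx1$ in the usual normalization. The core is in the symmetric phase with positive potential energy, but it is not exactly de Sitter and does not sit at a local minimum of $V$.

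We have not studied stability, and the inner horizon may be expected to suffer mass inflation. It also remains open whether the singlet can be removed, and whether such black holes exist for Higgs fields well below the Planck scale.

## References

[1] D. V. Gal'tsov and J. P. S. Lemos, Class. Quant. Grav. **18** (2001) 1715, gr-qc/0008076.

[2] R. G. Daghigh, J. I. Kapusta and Y. Hosotani, gr-qc/0008006.

[3] K. A. Bronnikov, Phys. Rev. **D64** (2001) 064013, gr-qc/0104092.

[4] K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. **8** (2002) 107, gr-qc/0109027.

[5] K. A. Bronnikov, B. E. Meierovich and E. R. Podolyak, JETP **95** (2002) 392.

[6] R.-G. Cai, L. Li and R.-Q. Yang, JHEP **03** (2021) 263, arXiv:2009.05520.

[7] O. J. C. Dias, G. T. Horowitz and J. E. Santos, JHEP **12** (2021) 179, arXiv:2110.06225.

[8] E. Ayón-Beato and A. García, Phys. Rev. Lett. **80** (1998) 5056; K. A. Bronnikov, Phys. Rev. **D63** (2001) 044005.

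[9] K. A. Bronnikov and J. C. Fabris, Phys. Rev. Lett. **96** (2006) 251101.

[10] A. B. Balakin, J. P. S. Lemos and A. E. Zayats, Phys. Rev. **D93** (2016) 024008.

[11] Y. Zhou, arXiv:2611.24634.

[12] B. Diez and L. Guajardo, arXiv:2604.14046.

[13] S. Bahamonde, arXiv:2604.15758.

[14] K. Lee, V. P. Nair and E. J. Weinberg, Phys. Rev. **D45** (1992) 2751.

[15] P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. **B383** (1992) 357; Nucl. Phys. **B442** (1995) 126, gr-qc/9412039.

[16] A. Lue and E. J. Weinberg, Phys. Rev. **D60** (1999) 084025.

[17] O. Bechmann and O. Lechtenfeld, Class. Quant. Grav. **12** (1995) 1473.

[18] T. Shiromizu, S. Ohashi and R. Suzuki, Phys. Rev. **D86** (2012) 064041, arXiv:1207.7250.

[19] C. A. R. Herdeiro and J. M. S. Oliveira, Class. Quant. Grav. **36** (2019) 105015, arXiv:1902.07721.

[20] R. Ballesteros and T. Ortín, arXiv:2409.08268.

[21] S. Hirsch, D. Kazaras and M. Khuri, J. Diff. Geom. **122** (2022) 223.

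[22] D. A. Lee, M. Lesourd and R. Unger, arXiv:2112.12017, Theorem 1.4.
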